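\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}
\title{Locality of an entangled state that teleports perfectly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article determines when a local realistic model of an entangled
state excludes perfect teleportation. A finite-dimensional state is
constructed which has a local hidden variable model for all
generalized measurements and which, with two-way classical
communication, teleports a qubit with fidelity one and probability
one. The state is reversibly convertible into a Bell pair. Neither the
two-way communication nor the restriction to a qubit can be removed.
Every finite-dimensional state that teleports a qubit perfectly with
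one-way communication violates a Bell inequality, and so does every
one that teleports a qutrit perfectly in finitely many rounds.
\end{abstract}

\section{Introduction}
Teleportation \cite{BBC} and the violation of Bell inequalities
\cite{Bell} both require entanglement, and it has long been asked
whether the first requires the second. Wang \cite{Wang} proposed a
local realistic picture of entanglement and inferred that
teleportation is impossible. By Bell's theorem no local model
reproduces the statistics of a singlet. Some mixed entangled states,
however, do have local models \cite{Werner}. For them Wang's inference
becomes a precise question: does the existence of a local model
prevent faithful teleportation?

Popescu \cite{Popescu} observed that Werner's local two-qubit state
teleports with fidelity $3/4$, above the classical value $2/3$. Hardy
\cite{Hardy} obtained perfect teleportation in a local toy theory.
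Within quantum mechanics, Barrett \cite{Barrett} showed that the
standard scheme with a singlet violates a Bell-type inequality, and he
simulated the scheme of fidelity $3/4$ locally. Werner's state was
later proved local for all generalized measurements (POVMs)
\cite{ZCR}. Very recently Zhang \emph{et al.} \cite{ZZBC} extended
this up to the exact visibility $1/K_G(3)$, where $K_G(3)$ is the
Grothendieck constant of order three. That corresponds to a fidelity
of about $0.85$. Hirsch \emph{et al.} \cite{Hirsch} found local states
from which filtering extracts an exact singlet, but their filter
succeeds with probability at most $1/18$. It is also known that some
local states can be made nonlocal deterministically with classical
communication \cite{Camalet}, and that states useful for standard
teleportation become nonlocal when many copies are measured together
\cite{CABV}. These results leave open whether one copy of a local
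state can teleport perfectly.

We use the following terms. All systems have finite dimension. A state
$\rho$ is \emph{Bell local} if, for all finite families of POVMs
$\{M_{a|x}\}$, $\{N_{b|y}\}$ with finitely many outcomes,
\begin{equation}\label{lhv}
\Tr\rho\,(M_{a|x}\otimes N_{b|y})
=\int P(a|x,\lambda)\,P(b|y,\lambda)\,dP(\lambda).
\end{equation}
By compactness, one distribution of deterministic assignments of
outcomes then serves all these POVMs at once. A \emph{protocol} uses
one copy of $\rho$, local operations and finitely many classical
messages from finite alphabets, without postselection. It teleports a
$D$-level system \emph{perfectly} if it realizes the identity channel
from Alice to Bob. We write $\Phi_D$ for the projector on
$D^{-1/2}\sum_i|ii\rangle$.

\medskip\noindent\textbf{Theorem.} {\itshape
\begin{enumerate}
\item[(a)] There is a Bell local state $\Omega$ which protocols
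convert exactly into $\Phi_2$ and back. In particular, $\Omega$
teleports a qubit perfectly.
\item[(b)] No Bell local state teleports a qubit perfectly if messages
go only from Alice to Bob.
\item[(c)] No Bell local state teleports a $D$-level system perfectly
for $D\geq3$.
\end{enumerate}}

Section 2 proves (a), and Section 3 proves (b) and (c).

\section{Locality of a perfect teleportation resource}
An exact Bell pair makes certain pairs of outcomes impossible. A local
model must never produce such a pair, and yet it must always answer.
We first construct an auxiliary state $\tau$ with two partial models.
One has the exact correlations, but its responses are normalized only
on average. The other, called the reserve, is always normalized and
avoids the impossible pairs, but need not have the right correlations.
We then hide the local bases of $\tau$ behind classical keys and
combine the two models into an exact one.

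Throughout, $\tr$ is the trace divided by the dimension, $\|\cdot\|$
is the operator norm, $\|\cdot\|_2$ is the $L^2$ norm of a random
variable, and $t_+=\max(t,0)$. A POVM is written $\{w_a a\}$ with
$a\geq0$, $\tr a=1$ and $w_a>0$, so that $\sum_aw_a=1$. The symbol $a$
also records the setting and the outcome, and a sum over $a$ runs over
one POVM. Positive constants $C,c$ may change from line to line. They
never depend on the measurements or on their number.

\paragraph{The auxiliary state.}
Let $Z_A(\rho)$ be the set of rays $u$ on Alice's side such that
$\rho(u\otimes v)=0$ for some $v\neq0$. Define $Z_B(\rho)$ likewise.
Kleiman's theorem \cite{Kleiman} implies that, if the codimensions of
some projective varieties of rays in $\C^n$ add up to at least $n$,
their generic translates under $GL(n)$ have no common point. The
translates can be taken unitary, since $U(n)$ is Zariski dense in
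$GL(n)$.

Let $\tau_0=\Phi_2\otimes I/4$, where Alice holds $\C^2\otimes\C^4$
and Bob holds $\C^2$. With unitaries $W_k,W'_i,W''_j$, put
\begin{align}
\tau_1&=\frac14\sum_{k=1}^{4}(W_k)_A\,\tau_0\,(W_k)_A^\dagger
        \otimes\proj{k}_B,\nonumber\\
\tau_2&=\frac1{29}\sum_{i=1}^{29}(W'_i)_B\,\tau_1\,(W'_i)_B^\dagger
        \otimes\proj{i}_A,\label{tower}\\
\tau_3&=\frac1{29}\sum_{j=1}^{29}(W''_j)_A\,\tau_2\,(W''_j)_A^\dagger
        \otimes\proj{j}_B.\nonumber
\end{align}
The set $Z_A(\tau_0)$ consists of the product rays of
$\C^2\otimes\C^4$ and has codimension 3. Choose the $W_k$ so that no
ray belongs to three of the sets $W_kZ_A(\tau_0)$. If
$\tau_1(u\otimes v)=0$, then $u\in W_kZ_A(\tau_0)$ whenever the $k$th
component of $v$ is nonzero. Thus $Z_B(\tau_1)$ lies in six subspaces
of $\C^8$ of codimension 4, and we can arrange that
\begin{equation}\label{disB}
\text{the sets }W'_iZ_B(\tau_1)\text{ are pairwise disjoint.}
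\end{equation}
By the same reasoning $Z_A(\tau_2)$ lies in the union of the subspaces
$\C^8\otimes|i\rangle$. We can therefore arrange that $W''_1=I$ and
\begin{equation}\label{disA}
\text{the sets }W''_jZ_A(\tau_2)\text{ are pairwise disjoint.}
\end{equation}

Both local spaces of $\tau_3$ are $\C^8\otimes\C^{29}$. We regard an
operator $z$ there as an array of $8\times8$ blocks $z_{ii'}$. Let
$\mathcal D$ be the space of traceless block diagonal Hermitian
operators. There are unitaries $R_1,\dots,R_6$ such that
\begin{equation}\label{indep}
\text{the spaces }R_\beta\mathcal DR_\beta^\dagger
\text{ are linearly independent.}
\end{equation}
To see this, take block indices modulo 29. Let the Hermitian operator
$H_\beta$ have identity blocks at $(i,i+\beta)$, blocks generating the
full matrix algebra at $(i,i+\beta+6)$, their adjoints at the
transposed positions, and zeros elsewhere. A block diagonal operator
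commuting with $H_\beta$ is scalar. Different $H_\beta$ occupy
disjoint positions, so $(D_\beta)\mapsto\sum_\beta[H_\beta,D_\beta]$
is injective on $\mathcal D^6$. For $R_\beta=e^{i\epsilon H_\beta}$,
the off-diagonal part of $\sum_\beta R_\beta D_\beta R_\beta^\dagger$
is $i\epsilon\sum_\beta[H_\beta,D_\beta]
+O(\epsilon^2\max\|D_\beta\|)$. This proves Eq.\ref{indep} for small
$\epsilon>0$.

The auxiliary state is
\begin{equation}\label{tau}
\tau=\frac1{36}\sum_{\alpha,\beta=1}^6\proj{\alpha}_A\otimes
\proj{\beta}_B\otimes(R_\beta\otimes R_\alpha)\,\tau_3\,
(R_\beta\otimes R_\alpha)^\dagger .
\end{equation}
Its local dimension is $d=1392$ and its marginals are maximally mixed.
Each step in Eq.\ref{tower} and Eq.\ref{tau} can be carried out with
shared random labels, and is undone by announcing the labels. Hence
protocols convert $\tau$ into $\Phi_2$ and back.

\paragraph{The unnormalized model.}
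The state $\tau$ is the uniform mixture of locally embedded copies of
$\tau_0$, indexed by the \emph{branches} $\ell=(\alpha,\beta,j,i,k)$.
Let $a_\ell$ be obtained by compressing $a$ to the branch and taking
the normalized partial trace over $\C^4$. Let $b_\ell$ be the
transposed compression of $b$. These are positive unital maps into the
$2\times2$ matrices, and
$K(a,b):=\Tr\tau(a\otimes b)=\E_\ell\tr(a_\ell b_\ell)$.

For $e=e_0I+\vec e\cdot\vec\sigma\geq0$, let $e_{\min}=e_0-|\vec e\,|$.
Take $\lambda=(\ell,h)$ with $\ell$ uniform and $h$ uniform on the
unit sphere. Following Kochen and Specker \cite{KS} and Gisin and
Gisin \cite{GG}, put, with $e=a_\ell$ and $e'=b_\ell$,
\begin{equation}
f(a,\lambda)=e_{\min}+4(\vec e\cdot h)_+,\qquad
g(b,\lambda)=e'_{\min}+2|\vec e\,'|\,\mathbf 1[\vec e\,'\cdot h>0].
\end{equation}
The averages of $f$, $g$ and $fg$ over $h$ are $e_0$, $e'_0$ and
$e_0e_0'+\vec e\cdot\vec e\,'=\tr ee'$. Thus, for a constant $C_0\geq1$,
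\begin{equation}\label{P1}
\begin{gathered}
0\leq f,g\leq C_0,\qquad \E f=\E g=1,\qquad \E fg=K,\\
|f-1|\leq C\|a-I\|,\qquad |g-1|\leq C\|b-I\|.
\end{gathered}
\end{equation}

This model gives a measure of error that respects the zeros of $K$.
Fix finite families of POVMs. For a real array $\Delta(a,b)$, let
$\|\Delta\|_*\in[0,\infty]$ be the infimum of the $t>0$ such that
\begin{equation}\label{norm}
\Delta(a,b)=t\,\E[f(a,\lambda)g(b,\lambda)\xi(a)\zeta(b)]
\end{equation}
for some random arrays $\xi,\zeta$ with values in $[-1,1]$, jointly
distributed with $\lambda$. This is a norm where it is finite. We have
$\|K\|_*\leq1$ and $|\Delta|\leq\|\Delta\|_*K$.

Grothendieck's inequality \cite{Pisier}, whose real constant is below
2, says that finite arrays of random variables with
$\|u(a)\|_2,\|v(b)\|_2\leq1$ satisfy $\E u(a)v(b)=2\,\E\xi(a)\zeta(b)$
for some $\xi,\zeta$ with values in $[-1,1]$. Applying it directly,
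and then conditionally on $\lambda$, gives
\begin{align}
\|\Delta\cdot\E uv\|_*&\leq2\|\Delta\|_*
 &&\text{if }\E u^2,\ \E v^2\leq1,\label{G1}\\
\|\E[fguv]\|_*&\leq2
 &&\text{if }\E[u^2|\lambda],\ \E[v^2|\lambda]\leq1.\label{G2}
\end{align}
Products of arrays are taken entrywise.

\paragraph{The reserve model.}
We claim that there are a hidden variable $\mu$ and responses
$p(a,\mu),q(b,\mu)\geq0$ with the following properties. First,
\begin{equation}\label{P2}
\sum_aw_ap(a,\mu)=1,\qquad
\|p(a,\cdot)-1\|_2\leq C\Big(\|a-I\|+\sum_{a'}w_{a'}\|a'-I\|\Big),
\end{equation}
and likewise for $q$. Second, for random arrays $u(a),v(b)$,
\begin{equation}\label{P3}
\|\E[pquv]\|_*\leq C\qquad\text{if }\E[u^2|\mu],\ \E[v^2|\mu]\leq1.
\end{equation}

Let $\mu=(h_{\alpha\beta})$ consist of 36 independent uniform unit
vectors. Write $a_\alpha=\langle\alpha|a|\alpha\rangle$,
$a_{\alpha\beta}=R_\beta^\dagger a_\alpha R_\beta$,
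$b_{\alpha\beta}=R_\alpha^\dagger\langle\beta|b|\beta\rangle R_\alpha$
and $\ell_{\alpha\beta}=(\alpha,\beta,1,1,1)$. For $z\geq0$, let
$\delta(z)$ be the second largest of the 29 numbers $\tr z_{ii}$. Put
$\varphi(e,h)=e_{\min}+(\vec e\cdot h)_+$, so that
$f\geq\varphi(a_\ell,h)$ and $g\geq\varphi(b_\ell,h)$. Define
\begin{equation}
\begin{gathered}
\theta_\alpha(a)=\frac1{12}\min_\beta\big[\delta(a_{\alpha\beta})
 +\varphi(a_{\ell_{\alpha\beta}},h_{\alpha\beta})\big],\qquad
\theta=\sum_\alpha\theta_\alpha,\\
N_\alpha=\sum_aw_a\theta_\alpha(a),\qquad N=\sum_\alpha N_\alpha,
\qquad p=\theta/N.
\end{gathered}
\end{equation}
Bob's $\theta'$, $N'$ and $q=\theta'/N'$ are defined in the same way,
with the minimum taken over $\alpha$. The main point is that
\begin{equation}\label{small}
\Pr[N_\alpha\leq t]\leq C\sqrt t
\end{equation}
for every POVM. The following proof applies to either party.

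Fix $\alpha$ and write $h=(h_\beta)=(h_{\alpha\beta})_\beta$. The POVM
$\{w_aa_\alpha\}$ defines a probability measure $\omega$ on
$\{z\geq0:\tr z=1\}$ with mean $I$. Put
$z_\beta=R_\beta^\dagger zR_\beta$, and let $e_\beta$ be the
$2\times2$ matrix of $z$ in the branch $\ell_{\alpha\beta}$. By
homogeneity,
\[
12N_\alpha=\int\min_\beta[\delta(z_\beta)+\varphi(e_\beta,h_\beta)]
\,d\omega .
\]
Since $e_\beta$ depends only on the first diagonal block of $z_\beta$,
we have $\vec e_\beta\cdot x=\tr(z_\beta S_x)$ and
$\tr e_\beta=\tr(z_\beta\Pi)$, where $S_x\in\mathcal D$ is linear in
$x$, and $\Pi$ is block diagonal with $\tr\Pi=1$.

By Eq.\ref{indep} there is a traceless Hermitian $X(h)$, linear in
$h\in\mathbb R^{18}$, such that $R_\beta^\dagger X(h)R_\beta$ has
block diagonal part $S_{h_\beta}$ for every $\beta$. Write
$\tr zX(h)=v(z)\cdot h$, so that $\int v\,d\omega=0$. A positive
operator satisfies $\|z_{ii'}\|^2\leq\|z_{ii}\|\,\|z_{i'i'}\|$. Hence,
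for every $\beta$,
\begin{equation}\label{off}
|v(z)\cdot h-\vec e_\beta\cdot h_\beta|\leq C|h|\sqrt{\delta(z_\beta)}.
\end{equation}
For unit vectors $h_\beta$, the integrand of $12N_\alpha$ is therefore
at least $c(v\cdot h)_+^2$. As $v\cdot h$ has mean zero, it follows that
\begin{equation}\label{lower}
N_\alpha\geq c\Big(\int|v\cdot h|\,d\omega\Big)^2,\qquad
12N_\alpha\geq J:=\int\min_\beta[\delta(z_\beta)+(e_\beta)_{\min}]
\,d\omega .
\end{equation}

The quantity $J+\int|v|\,d\omega$ cannot vanish. Otherwise, by
Eq.\ref{off}, almost every $z$ has an index $\beta$ for which
$z_\beta$ is block diagonal and $e_\beta=0$. Integration gives
$I=\sum_\beta R_\beta D_\beta R_\beta^\dagger$ with $D_\beta$ block
diagonal and $\tr D_\beta\Pi=0$. By Eq.\ref{indep} every $D_\beta$ is
scalar, hence zero, which is absurd. The measures $\omega$ form a
weakly compact set and the integrands are continuous, so
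$J+\int|v|\,d\omega\geq c_1>0$ uniformly.

If $J\geq c_1/2$, Eq.\ref{small} is immediate. Otherwise some
coordinate satisfies $\int|v_r|\,d\omega\geq c_1/36$. The vector
$y=\int\operatorname{sign}(v_r)\,v\,d\omega$ then has
$|y|\geq c_1/36$ and $|y\cdot h|\leq\int|v\cdot h|\,d\omega$. The
variables $y_\beta\cdot h_\beta$ are independent and uniform on
$[-|y_\beta|,|y_\beta|]$, so $y\cdot h$ has density at most $C$. Now
Eq.\ref{lower} gives Eq.\ref{small}.

The six $N_\alpha$ are independent, and five of them do not involve a
given $h_{\alpha\beta}$. Thus
$\Pr[N\leq t\,|\,h_{\alpha\beta}]\leq Ct^{5/2}$. In particular $N>0$
almost surely, and
\begin{equation}\label{neg}
\E[N^{-2}\,|\,h_{\alpha\beta}]\leq C.
\end{equation}
The function $\theta$ is Lipschitz in $a$, uniformly in $\mu$, and
$\theta(I)=1$. Eq.\ref{P2} follows from $p-1=(\theta-N)/N$.

We turn to Eq.\ref{P3}. The product $\theta(a)\theta'(b)$ is a sum,
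over $\alpha$ and $\beta$, of the three expressions
\begin{equation}\label{three}
\tr a_\alpha\cdot\delta(b_{\alpha\beta}),\quad
\delta(a_{\alpha\beta})\cdot\tr(b_{\alpha\beta})_{11},\quad
\varphi(a_{\ell_{\alpha\beta}},h_{\alpha\beta})\,
\varphi(b_{\ell_{\alpha\beta}},h_{\alpha\beta}),
\end{equation}
each multiplied by a bounded function of $(a,\mu)$ and a bounded
function of $(b,\mu)$. Indeed, with evident abbreviations,
\[
(\delta_a+\varphi_a)(\delta_b+\varphi_b)
=(\delta_a+\varphi_a)\delta_b+\delta_a\varphi_b+\varphi_a\varphi_b,
\]
where $\delta_a+\varphi_a\leq C\tr a_\alpha$ and
$\varphi_b\leq C\tr(b_{\alpha\beta})_{11}$. For the third expression,
identify $h$ with $h_{\alpha\beta}$ and restrict $\lambda$ to the
branch $\ell_{\alpha\beta}$, which has fixed positive probability.
There $\varphi_a\leq f$ and $\varphi_b\leq g$, so Eq.\ref{G2} and
Eq.\ref{neg} bound its contribution. By Eq.\ref{G1} and Eq.\ref{neg},
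it remains to bound the norms of the first two arrays in
Eq.\ref{three}.

Consider the first array where it is nonzero. Let Alice's datum be
$a_{\alpha\beta}/\tr a_\alpha$. Let Bob's datum be the indices
$j\neq j'$ of the two diagonal blocks of $b_{\alpha\beta}$ with
largest trace, together with these blocks, each normalized. Both data
range over compact sets. For every pair of data, some branch with
labels $\alpha,\beta$ and third index $j$ or $j'$ yields from them
matrices $e,e'$ with $\tr ee'>0$. Otherwise every ray in the range of
$a_{\alpha\beta}$ would belong to two of the sets in Eq.\ref{disA}.
For that branch, $\varphi(e,h)\varphi(e',h)>0$ for some $h$.

By continuity and compactness, the two sets of data have finite
partitions with the following property. For each pair of cells there
are a branch and a nonempty open set of $h$ on which both values of
$\varphi$ are at least $c$. On this set of $\lambda$ we have
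$f\geq c\tr a_\alpha$ and $g\geq c\,\delta(b_{\alpha\beta})$. By
Eq.\ref{norm}, the array restricted to the pair of cells has bounded
norm, and we sum over the pairs.

For the second array, use the two largest diagonal blocks of
$a_{\alpha\beta}$, the block $(b_{\alpha\beta})_{11}$ and the branches
with $j=1$. Since $W''_1=I$, the same argument works with
Eq.\ref{disB} in place of Eq.\ref{disA}. This proves Eq.\ref{P3}.

\paragraph{The state $\Omega$.}
The internal labels of $\tau$ are no longer needed, and we reuse their
letters. We now hide each party's basis behind a key held by the
other, much as in the locking of classical correlations \cite{Lock}.
Integers $m$, $M$ and $n$ will be chosen large, in this order.

For $A\geq0$ on $\C^d\otimes\C^M$ with $\tr A=1$, let $A^U$ be the
normalized partial trace of $U^\dagger AU$ over $\C^M$. The marginal
of a Haar random pure state has mean purity $(d+M)/(dM+1)$
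\cite{Lubkin}. By convexity,
\begin{equation}\label{design}
\E_U\|A^U-I\|^2\leq\E_U\Tr(A^U-I)^2\leq d^2/M .
\end{equation}
Only finitely many moments of $U$ enter the second inequality. By
Carath\'eodory's theorem, a finitely supported law $\nu$ also
satisfies Eq.\ref{design} for all $A$.

Alice's key is $\alpha=(i,V_1,\dots,V_n)$ and Bob's key is
$\beta=(j,U_1,\dots,U_n)$. Here $i,j$ are uniform in $\{1,\dots,n\}$,
the unitaries have law $\nu$, and all entries are independent. With
$\pi$ the law of a key, put
\begin{equation}\label{Omega}
\Omega=\sum_{\alpha,\beta}\pi(\alpha)\pi(\beta)\,
\proj{\alpha,\beta}\otimes(U_i\otimes V_j)
\Big(\tau\otimes\frac{I}{M^2}\Big)(U_i\otimes V_j)^\dagger .
\end{equation}
The parties can prepare $\Omega$ from $\tau$, and they recover $\tau$
by exchanging their keys. It remains to prove that $\Omega$ is Bell
local.

Fix finite families of POVMs. We may assume that each setting reads
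the key, applies a POVM $\{w_AA\}$ or $\{w_BB\}$ depending on it, and
reports both results. The symbols $A,B$ record setting, key and
outcome. We describe joint probabilities by their densities relative
to $\pi(\alpha)\pi(\beta)w_Aw_B$. The quantum density is
$K(A,B):=K(A^{U_i},B^{V_j})$. For an array $\Delta(A,B)$, let
$\|\Delta\|_*$ be the largest, over pairs of keys, of the norms in
Eq.\ref{norm} formed with the reduced POVMs $\{w_AA^{U_i}\}$ and
$\{w_BB^{V_j}\}$.

Write $\langle\cdot\rangle_A$ and $\langle\cdot\rangle_B$ for averages
with weights $\pi(\alpha)w_A$ and $\pi(\beta)w_B$ at a fixed setting.
Let $\mathcal C$ be the set of $\Delta$ with $\|\Delta\|_*<1$ such
that $\Delta_1(A)=\langle\Delta\rangle_B$ and
$\Delta_2(B)=\langle\Delta\rangle_A$ do not depend on the other
party's setting and have mean zero. This set is bounded and symmetric.
Also $|\Delta_1|,|\Delta_2|\leq1$, because $|\Delta|\leq K$.

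Put $\eta=1/(2C_0^2)$. We will show that every $\Delta\in\mathcal C$
admits a local density $Q$ with
\begin{equation}\label{goal}
\big\|Q-K-\tfrac14\eta^2\Delta\big\|_*<\tfrac18\eta^2 .
\end{equation}
This implies exact locality. Both $Q$ and $K$ are normalized and
nonsignaling, so the array in Eq.\ref{goal} belongs to
$\frac18\eta^2\mathcal C$. Given a linear functional $L$, let
$L_0=\sup_{\mathcal C}L$ and choose $\Delta$ with
$L(\Delta)\geq L_0/2$. Then
\[
L(Q)\geq L(K)+\tfrac18\eta^2L_0-\tfrac18\eta^2L_0=L(K).
\]
So no functional separates $K$ from the polytope of local densities,
and $K$ belongs to it.

\paragraph{The local model.}
Each party chooses its key from a shared list, in the spirit of the
sampling method of Ref.\cite{DLR}. The list positions are $0$ for the
reserve, $*$ for the correction $\Delta$, and the \emph{ordinary}
positions $1,\dots,m$. Let $\mathcal S=\{*,1,\dots,m\}$. The hidden
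variable has three parts.

First, there are keys $\alpha_s=(i_s,V^s_1,\dots,V^s_n)$ and
$\beta_t=(j_t,U^t_1,\dots,U^t_n)$ for all positions $s,t$. The $i_s$
are uniformly chosen distinct indices, and so are the $j_t$,
independently. The unitaries are independent with law $\nu$, except
that
\begin{equation}\label{plant}
V^s_{j_0}=V^0_{j_0}\ \text{ for all }s,\qquad
U^t_{i_0}=U^0_{i_0}\ \text{ for all }t.
\end{equation}
Each single pair $(\alpha_s,\beta_t)$ has law $\pi\otimes\pi$.

Second, there are independent copies $\lambda_{st}$ of $\lambda$ for
$s,t\in\mathcal S$, and one independent $\mu$.

Third, given $\lambda_{**}$ and $(\alpha_*,\beta_*)$, we draw arrays
$\xi,\zeta$ with $\Delta=\E[fg\xi\zeta]$ on this pair of keys, and
multiply both by the same independent fair sign. Set
$\gamma_k=\eta\Delta_k/4$ for $k=1,2$, and
\[
\chi(A)=1+\gamma_1(A)+\xi(A)/2,\qquad
\chi'(B)=1+\gamma_2(B)+\zeta(B)/2 .
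\]
Both take values in $[0,2]$.

For an outcome $A$ under the key $\alpha_s$, let $f_{st}(A)$ be
$f(A^U,\lambda_{st})$ with $U=U^t_{i_s}$. Let $p_s(A)$ be the reserve
response at $\mu$ for the POVM reduced with $U^0_{i_s}$. Define
\[
F_0=p_0,\qquad F_*=\chi p_*\prod_{t\in\mathcal S}f_{*t},\qquad
F_s=p_s\prod_{t\in\mathcal S}f_{st}\quad(1\leq s\leq m),
\]
and put $T_s=\sum_Aw_AF_s(A)$ and $T=m^{-1}\sum_{s=1}^mT_s$. Alice
reports the key $\alpha_s$ and the outcome $A$ with probability
$w_Ar_s(A)$, where
\begin{equation}\label{resp}
\begin{gathered}
r_*=\frac{\eta F_*}{\max(1,\eta T_*)},\qquad
r_s=\frac{(1-\eta T_*)_+F_s}{m\max(1,T)}\quad(1\leq s\leq m),\\
r_0=(1-\eta T_*)_+(1-T)_+F_0 .
\end{gathered}
\end{equation}
Since $T_0=1$, these probabilities add up to one. Bob acts
symmetrically, with $g_{st}$, $q_t$, $\chi'$, $T'_t$, $T'$ and $r'_t$.
The density of this local model is
\begin{equation}
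Q=\sum_{s,t}Q_{st},\qquad
Q_{st}(A,B)=\E[r_s(A)r'_t(B)\,|\,\alpha_s=\alpha,\ \beta_t=\beta].
\end{equation}

We estimate $Q_{st}$ under this conditioning. Let $\varepsilon$ denote
any bound of the form $Cm^{-1/2}+C_mM^{-1/2}+C_{m,M}n^{-1/2}$, where
subscripts show what a constant may depend on. For $s'\in\mathcal S$
and $t'\neq t$, the unitary $U^{t'}_{i_{s'}}$ still has law $\nu$,
even given Alice's keys, the $\lambda$'s and $\mu$. Hence
Eq.\ref{P1}, Eq.\ref{P2} and Eq.\ref{design} give
\begin{equation}\label{fresh}
\begin{aligned}
\|f_{s't'}(A)-1\|_2&\leq CM^{-1/2}
 &&(t'\in\mathcal S\setminus\{t\}),\\
\|p_{s'}(A)-1\|_2&\leq CM^{-1/2}&&(\text{if }t\neq0).
\end{aligned}
\end{equation}
Both bounds hold given Alice's keys and the $\lambda$'s. The first
also holds given $\mu$ and $U^0_{i_{s'}}$. The symmetric statements
hold for Bob.

\emph{Terms with $s=0$ or $t=0$.} Take $t=0$ and condition on $\mu$.
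By Eq.\ref{plant}, $p_s$ and $q_0$ are the reserve responses for
precisely the reduced POVMs of the pair $(\alpha,\beta)$. Write
$r_s=p_su_s$ and $r'_0=q_0v$. By Eq.\ref{resp} and Eq.\ref{fresh},
$\|u_s\|_2\leq1+\varepsilon$ for $s\in\{0,*\}$, and
$\|u_s\|_2\leq(1+\varepsilon)/m$ for ordinary $s$. Moreover
$0\leq v\leq|1-T'|$.

In each ordinary $T'_{t'}$, the numbers $w_Bq_{t'}(B)$ form a
probability distribution. We may thus delete all factors $g_{s't'}$
with $s'\neq s$ at an $L^2$ cost $C_mM^{-1/2}$. What remains is $1$ if
$s=0$, and $\sum_Bw_Bq_{t'}g_{st'}$ otherwise. Given all keys and
$\mu$, these variables are independent over $t'$, have mean one and
are at most $C_0$. Therefore $\|v\|_2\leq\varepsilon$, uniformly in
$\mu$. Eq.\ref{P3} gives $\sum_s\|Q_{s0}\|_*\leq\varepsilon$, and
symmetrically $\sum_t\|Q_{0t}\|_*\leq\varepsilon$.

\emph{Terms with $s,t\in\mathcal S$.} Condition on $\lambda_{st}$. By
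Eq.\ref{fresh}, each ordinary $T_{s'}$ is within $C_mM^{-1/2}$ of
$\sum_Aw_Af_{s't}$ in $L^2$. Given the keys, these sums are
independent and at most $C_0$, and those with $s'\neq s$ have mean
one. Hence $\|T-1\|_2\leq\varepsilon$.

Put $X=\chi f_{**}$, $Y=\chi'g_{**}$, $\bar X=\sum_Aw_AX$ and
$\bar Y=\sum_Bw_BY$. Let $\hat T=\bar X$ if $t=*$, and
$\hat T=\sum_Aw_AXf_{*t}$ otherwise. Then $0\leq\eta\hat T\leq1$ and
$\|T_*-\hat T\|_2\leq\varepsilon$. Consequently $r_s=f_{st}u_s$, where
\begin{equation}\label{approx}
u_*\approx\begin{cases}\eta\chi&(t=*)\\ \eta X&(t\neq*),\end{cases}
\qquad mu_s\approx1-\eta\hat T\quad(1\leq s\leq m),
\end{equation}
with $L^2$ errors at most $\varepsilon$. The right sides lie in
$[0,1]$. By Eq.\ref{G2}, making these replacements for both parties
changes $\sum_{s,t\in\mathcal S}Q_{st}$ by at most $\varepsilon$ in
norm.

After the replacement, the term $s=t=*$ is $\eta^2$ times
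\begin{equation}\label{XY}
\E[X(A)Y(B)\,|\,\alpha_*,\beta_*]=K(1+\gamma_1)(1+\gamma_2)+\Delta/4 .
\end{equation}
In every other term, $\lambda_{st}$ occurs only in $f_{st}g_{st}$,
which averages to $K$. When $s$ and $t$ are both ordinary, the
independent factors $f_{*t}$ and $g_{s*}$ average to one. Summed over
the ordinary positions, the other terms are therefore $K$ times
\begin{equation}\label{rest}
\eta\,\E[X(A)(1-\eta\bar Y)]+\eta\,\E[(1-\eta\bar X)Y(B)]
+\E[(1-\eta\bar X)(1-\eta\bar Y)].
\end{equation}
The random keys here are $\beta_*$ in the first expectation,
$\alpha_*$ in the second, and both in the third.

Their conditional law is close to $\pi$, or $\pi\otimes\pi$ for both.
Up to total variation $O(1/n)$, the indices that are not fixed by the
conditioning are independent and uniform. The only remaining
dependence comes from Eq.\ref{plant}: a key agrees with a given key in
one uniformly chosen entry. The density of this law relative to $\pi$
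is an average of $n$ independent variables of mean one and variance at
most $1/\nu_{\min}$, where $\nu_{\min}$ is the least atom of $\nu$.
The total variation distance is thus at most $C_Mn^{-1/2}$. Changing
the law alters Eq.\ref{rest} by a combination, of that total weight,
of products of bounded functions of $A$ and of $B$. After
multiplication by $K$, this costs at most $\varepsilon$ in norm.

With independent keys of law $\pi$, we have $\E X(A)=1+\gamma_1$ and
$\E\bar X=1$. By Eq.\ref{XY},
\[
\E[X(A)\bar Y]=1+\gamma_1+\Delta_1/4
 +(1+\gamma_1)\langle K\gamma_2\rangle_B .
\]
Since $\gamma_2$ has mean zero,
$\langle K\gamma_2\rangle_B
=\E[(f_{**}(A)-1)\sum_Bw_Bg_{**}\gamma_2]$. Here the first factor has
$L^2$ norm at most $CM^{-1/2}$ and the second is bounded. By
Eq.\ref{G1}, the last term of the display costs at most $\varepsilon$.
Averaging over $A$ shows in the same way that $\E\bar X\bar Y$ may be
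replaced by one. Thus, up to an error of norm $\varepsilon$, the
density $Q$ equals
\begin{align}
&\eta^2\big[K(1+\gamma_1)(1+\gamma_2)+\Delta/4\big]
+\eta K\sum_{k=1}^2\big[(1-\eta)(1+\gamma_k)-\gamma_k\big]\nonumber\\
&\qquad+(1-\eta)^2K
\;=\;K+\tfrac14\eta^2\Delta+\eta^2K\gamma_1\gamma_2 .
\end{align}
The last term has norm at most $\eta^4/16\leq\eta^2/64$. Choose $m$,
then $M$, then $n$ so that $\varepsilon<\eta^2/16$. These choices
depend neither on the measurements nor on $\Delta$. This proves
Eq.\ref{goal}, and with it part (a).

\section{Impossibility of perfect one-way and qutrit teleportation}
If a protocol teleports a $D$-level system perfectly, Alice can use it
to send half of a locally prepared $\Phi_D$, or of $\Phi_3$ when
$D\geq3$. So it is enough to study conversions into $\Phi_2$ and
$\Phi_3$. The target is pure, so we may refine every local operation
into Kraus operators and announce the index.

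\paragraph{One-way communication.}
Suppose that a Bell local $\rho$ is converted into $\Phi_2$ by one
message from Alice. Her operation produces a qubit and an index $k$,
with probability $p_k>0$. For each $k$, an isometric dilation of Bob's
decoding maps the joint state to $\Phi_2\otimes\omega_k$. Hence his
half of the pair is embedded in his space by an isometry $J_k$ defined
on $\C^2\otimes\operatorname{supp}\omega_k$. Put
\begin{equation}
\Pi_k=J_kJ_k^\dagger,\quad
S_k(x)=J_k(x\cdot\vec\sigma\otimes I)J_k^\dagger,\quad
P_k(x)=\tfrac12\big(\Pi_k+S_k(x)\big).
\end{equation}
Alice may follow her operation by a rank-one qubit POVM depending on
$k$. We label its outcomes by the unit Bloch vectors $x$ that they
prepare for Bob. Any finite set of unit vectors with $0$ in its convex
hull supports such a POVM. Say that an effect $E$ of Bob
\emph{excludes} $(k,x)$ if $EP_k(x)=0$. These two outcomes then never
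occur together.

We will force a chained Bell test \cite{Chain}. The obstacle is that,
in a local model, $k$ may depend on Alice's setting. We overcome it
with exclusion measurements, of the kind used in Ref.\cite{PBR}.

For a nonempty set $F$ of indices, let $\mathcal A_F$ be the
$*$-algebra generated by the $S_k(x)$ with $k\in F$. It has finitely
many two-sided ideals. Take an ideal that contains no $\Pi_k$ with
$k\in F$. The tuples $(h_k)_{k\in F}$ for which all $S_k(h_k)$ agree
modulo this ideal form a linear space. Since $S_k(h)^2=|h|^2\Pi_k$,
the image of $S_k(h)$ in the quotient has norm $|h|$, so all vectors
in such a tuple have equal length. Hence there are orthogonal matrices
$O_k$ such that every such tuple has the form
\begin{equation}\label{align}
h_k=O_kh\qquad(k\in F)
\end{equation}
for some $h$. Fix these matrices for each $F$ and each such ideal.
They form a finite list.

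Let $\Gamma_n$ be the vertices of regular $2n$-gons on two fixed
perpendicular great circles. Let $\Gamma=-\Gamma$ be a countable dense
set of unit vectors containing all $O_k\Gamma_n$. For every finite
subset of $\Gamma$ that supports a qubit POVM, fix one. Alice's
settings are all ways of assigning one of these POVMs to each $k$.

Let $\mathcal E$ consist of the projectors on a countable dense set of
unit vectors in each $\ker P_k(x)$, $x\in\Gamma$. For every finite
subset of $\mathcal E$ with $I$ in its positive cone, give Bob one
POVM made of multiples of its members. Give him also the tests
$\mathcal Y_k(x)=\{P_k(x),P_k(-x),I-\Pi_k\}$ for $x\in\Gamma$.

There are countably many settings. In a local model, therefore, almost
every deterministic assignment contains no pair of outcomes of quantum
probability zero. Fix such an assignment. Let $G_k$ be the set of
$x\in\Gamma$ for which one of Bob's assigned effects excludes $(k,x)$.
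Alice never answers such a pair $(k,x)$. If $0$ is in the convex hull
of $G_k$, choose a POVM $\mathcal M_k$ supported in $G_k$. A setting
that uses $\mathcal M_k$ never receives the index $k$.

Alice must answer, so the set $F$ of remaining indices is nonempty.
For $k\in F$, separation gives a unit vector $h_k$ with
$x\cdot h_k\leq0$ on $G_k$. Thus
\begin{equation}\label{never}
\text{Bob's answers never exclude }(k,x)\text{ with }
k\in F,\ x\in\Gamma,\ x\cdot h_k>0.
\end{equation}
In particular, he answers $\mathcal Y_k(x)$ with $P_k(x)$ in this case.

Consider the cone generated by the members of $\mathcal E$ that
exclude some pair in Eq.\ref{never}. It does not contain $I$, since
Bob would then have a setting without an admissible answer. So there
is a Hermitian $H\neq0$ with $\Tr H\geq0$ and $\Tr HE\leq0$ on the
cone. By density, the compression of $H$ to $\ker P_k(x)$ is negative
semidefinite for all $k\in F$ and all unit $x$ with $x\cdot h_k\geq0$.

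For $x\perp h_k$, the traces of $H$ against $P_k(x)$, $P_k(-x)$ and
$I-\Pi_k$ are nonpositive and have a nonnegative sum. They all vanish,
so the compression to $\ker P_k(x)$ is zero. Using $x$ and $-x$ gives
$H(I-\Pi_k)=0$. Now expand $J_k^\dagger HJ_k$ in Pauli matrices. The
vanishing for all $x\perp h_k$ leaves only a term
$h_k\cdot\vec\sigma\otimes H_k$, and the choice $x=h_k$ shows that
$H_k\geq0$. Therefore
\begin{equation}
|H|=J_k(I\otimes H_k)J_k^\dagger,\qquad H=S_k(h_k)|H|\qquad(k\in F).
\end{equation}
So $|H|$ commutes with $\mathcal A_F$, and the elements of
$\mathcal A_F$ that annihilate it form an ideal. This ideal contains
no $\Pi_k$, and all $S_k(h_k)$ agree modulo it. Hence Eq.\ref{align}
holds with matrices from our finite list.

Call $(F,(O_k)_{k\in F},(\mathcal M_k)_{k\notin F})$ a \emph{type} of
the assignment. There are countably many types. For every $n\geq2$,
one of the polygons has vertices $x,x'$ at an angle at most $2\pi/n$
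with $x\cdot h>0>x'\cdot h$. Let Alice use $\mathcal M_k$ for
$k\notin F$ and the measurement $\{\pm O_kx\}$ for $k\in F$. Bob's
answer to $\mathcal Y_k(O_kx)$ excludes $(k,-O_kx)$, so she answers
$(k,O_kx)$ for some $k\in F$. Bob answers $\mathcal Y_k(-O_kx')$ with
$P_k(-O_kx')$. The quantum probability of these two answers is
\begin{equation}
p_k(1-x\cdot x')/4=O(n^{-2}).
\end{equation}
There are only $O(n)$ choices of $k,x,x'$. The assignments of a given
type thus lie in an event of probability $O(1/n)$ for every $n$, and
form a null set. Countably many null sets cannot cover almost all
assignments. This contradiction proves part (b).

\paragraph{Qutrits.}
Call a state \emph{contradictory} if, for some finite families of
POVMs, every deterministic assignment contains a pair of outcomes of
probability zero. Such a state is not Bell local.

It is known that $\Phi_3$ is contradictory \cite{HR}. Indeed, by the
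Kochen--Specker theorem \cite{KS} there are finitely many bases of
$\C^3$ such that any choice of one vector from each includes an
orthogonal pair. Let Alice measure their complex conjugates, and give
Bob a basis through each orthogonal pair. Two of her answers then
demand different answers to one of his settings.

This property passes backwards through a protocol. Suppose that Alice
performs an operation with announced outcomes $k$, and that every
resulting state $\rho_k$ is contradictory, with families
$\mathcal X_k$ for her and $\mathcal B_k$ for Bob. Give Bob the union
of the $\mathcal B_k$. Give Alice, for every tuple
$(x_k)\in\prod_k\mathcal X_k$, the setting that performs her operation
and then measures $x_k$.

Fix Bob's assignment. For each $k$ there is an $x_k$ each of whose
outcomes is impossible on $\rho_k$ together with some answer of Bob.
Otherwise we could choose a consistent assignment for $\rho_k$. For
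the tuple of these $x_k$, Alice has no consistent answer. So the
initial state is contradictory. The same holds with the parties
exchanged, and induction on the number of rounds proves part (c).

\paragraph{Exactness is essential.}
Neither (b) nor (c) survives a small error, as a standard rejection
sampling argument shows. Let Bob hold $n$ systems of dimension $D$,
and let Alice hold a uniform index $k$ and one such system. Her system
and his $k$th are in the state $v\Phi_D+(1-v)I/D^2$, and his others
are maximally mixed. Including $k$ in her message gives one-way
teleportation with fidelity at least $v$.

For the local model, share independent uniform unit vectors
$\phi_1,\dots,\phi_n$. Bob applies the Born rule to their product. For
each $k$, Alice's POVM, refined to rank one, would prepare from
$\Phi_D$ an ensemble of vectors $\psi$ with mean state $I/D$. She
visits the indices in random order, draws $\psi$ from the ensemble,
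and reports the first $(k,\psi)$ with
$|\langle\psi|\phi_k\rangle|^2\geq1-\epsilon$. If all trials fail, she
draws a fresh $(k,\psi)$.

Each trial succeeds with probability $\epsilon^{D-1}$, whatever $\psi$
is. After a success the mean state of $\phi_k$ is
$v_0\proj{\psi}+(1-v_0)I/D$, with a constant $v_0\geq1-2\epsilon$.
After a failure, averaged over the discarded $\psi$, it is $I/D$. The
model is therefore exact for $v=v_0[1-(1-\epsilon^{D-1})^n]$, which
can be arbitrarily close to one.

\section{Conclusion}
A local realistic model for a state does not by itself rule out
teleportation with that state. The state in Eq.\ref{Omega} violates no
Bell inequality, yet it yields an exact Bell pair with certainty. For
finite-dimensional states and finite protocols, Bell locality allows
perfect teleportation of a qubit with two-way communication, and
excludes it for one-way communication and for larger systems.

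As in Eq.\ref{lhv}, locality here refers to one copy measured without
communication. The Bell pair obtained after the messages is of course
nonlocal. The dimension of $\Omega$ is finite but very large, and the
proof gives no numerical value for it. The least possible dimension
and number of messages remain open.

\begin{thebibliography}{99}
\bibitem{BBC} C. H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa,
A. Peres and W. K. Wootters, Phys. Rev. Lett. 70, 1895 (1993).
\bibitem{Bell} J. S. Bell, Physics 1, 195 (1964).
\bibitem{Wang} Wang Guowen, \emph{Locality of quantum entanglement},
arXiv preprint (December 2005).
\bibitem{Werner} R. F. Werner, Phys. Rev. A 40, 4277 (1989).
\bibitem{Popescu} S. Popescu, Phys. Rev. Lett. 72, 797 (1994).
\bibitem{Hardy} L. Hardy, \emph{Disentangling nonlocality and
teleportation}, quant-ph/9906123.
\bibitem{Barrett} J. Barrett, \emph{Implications of teleportation for
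nonlocality}, quant-ph/0103105.
\bibitem{ZCR} Y. Zhang and E. Chitambar, Phys. Rev. Lett. 132, 250201
(2024); M. J. Renner, Phys. Rev. Lett. 132, 250202 (2024).
\bibitem{ZZBC} Y. Zhang, A. Zang, X. Bai and Y. Chen, \emph{Exact
locality bound for two-qubit Werner states}, arXiv:2612.41286.
\bibitem{Hirsch} F. Hirsch, M. T. Quintino, J. Bowles and N. Brunner,
Phys. Rev. Lett. 111, 160402 (2013).
\bibitem{Camalet} S. Camalet, \emph{Measure-independent anomaly of
nonlocality}, arXiv:1709.01420.
\bibitem{CABV} D. Cavalcanti, A. Ac\'{\i}n, N. Brunner and
T. V\'ertesi, \emph{All quantum states useful for teleportation are
nonlocal resources}, arXiv:1207.5485.
\bibitem{Kleiman} S. L. Kleiman, Compositio Math. 28, 287 (1974).
\bibitem{KS} S. Kochen and E. P. Specker, J. Math. Mech. 17, 59 (1967).
\bibitem{GG} N. Gisin and B. Gisin, Phys. Lett. A 260, 323 (1999).
\bibitem{Pisier} G. Pisier, Bull. Amer. Math. Soc. 49, 237 (2012). For
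its use in local models see A. Ac\'{\i}n, N. Gisin and B. Toner, Phys.
Rev. A 73, 062105 (2006).
\bibitem{Lock} D. P. DiVincenzo, M. Horodecki, D. W. Leung,
J. A. Smolin and B. M. Terhal, Phys. Rev. Lett. 92, 067902 (2004).
\bibitem{Lubkin} E. Lubkin, J. Math. Phys. 19, 1028 (1978).
\bibitem{DLR} J. Degorre, S. Laplante and J. Roland, Phys. Rev. A 72,
062314 (2005).
\bibitem{Chain} P. M. Pearle, Phys. Rev. D 2, 1418 (1970);
S. L. Braunstein and C. M. Caves, Ann. Phys. 202, 22 (1990);
J. Barrett, A. Kent and S. Pironio, Phys. Rev. Lett. 97, 170409 (2006).
\bibitem{PBR} M. F. Pusey, J. Barrett and T. Rudolph, Nature Phys. 8,
475 (2012).
\bibitem{HR} P. Heywood and M. L. G. Redhead, Found. Phys. 13, 481
(1983); A. Stairs, Philos. Sci. 50, 578 (1983).
\end{thebibliography}

\end{document}
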